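\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\mathrm{Ai}}
\begin{document}

\title{On the accuracy of corrected Thomas-Fermi profiles
in the Bogolyubov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously which frequencies come out of the Bogolyubov
equations when the Thomas-Fermi profile is corrected in the bulk.
Depending on how the profile is continued through the surface, there is
either a spurious instability, or an error decaying only as the inverse
logarithm of the particle number, or an error decaying as a power. One
ordinary differential equation decides among the three. Every finite
order of the Thomas-Fermi expansion, from the first one on, gives the
same leading logarithmic error, which we calculate for all modes. We
construct an elementary profile free of this error, find the exact
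convergence rate for the uncorrected profile, and treat spin waves as well.
\end{abstract}
\maketitle

The collective modes of a trapped dilute Bose gas are usually calculated
in two steps. The condensate is found from the Gross-Pitaevskii
equation, and is then inserted into the Bogolyubov equations (see
\cite{review} for a review). For a large condensate one would like to use
the Thomas-Fermi approximation in the first step, and one expects
Stringari's hydrodynamic frequencies \cite{Stringari} from the second.
This works only if the kinetic energy of the condensate is taken into
account \cite{Ohberg,FR}. Bene and Sz\'epfalusy \cite{BS} showed that the
difficulty lies in the bulk. The bare Thomas-Fermi profile leads to a
wrong wave equation, whose lowest squared frequency is
$\sum_i\omega_i^2$, the $\omega_i$ being the trap frequencies. The first
correction to the profile restores the hydrodynamic equation away from
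the surface.

That argument identifies a differential equation in the interior. It
does not say what frequencies a corrected profile actually gives. We
answer this question here. In particular, with the first correction, or
with any finite number of corrections, the mode that should have zero
frequency is found at
\begin{equation}
\omega^2\simeq\frac{\omega_x^2+\omega_y^2+\omega_z^2}{(4/15)\ln N},
\label{intro}
\end{equation}
where $N$ is the particle number. Thus the corrections only divide the
error found in \cite{BS} by a logarithm. We also give a necessary and
sufficient condition for the logarithmic error to be absent.

Let energies be measured in units of the chemical potential $\mu$, and
lengths in units of the size $L$ of the cloud. With $a=1-V/\mu$,
$\eps^2=\hbar^2/(2m\mu L^2)$ and a repulsive coupling absorbed in $\Phi$,
the Gross-Pitaevskii equation at zero temperature reads
\begin{equation}
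\eps^2\triangle\Phi=(\Phi^2-a)\Phi .\label{GP}
\end{equation}
The dimension is arbitrary. We assume that $a$ is smooth and tends to
$-\infty$ at infinity, that $D=\{a>0\}$ is connected, and that
$\nabla a\ne0$ on $\partial D$. The Thomas-Fermi density is
$a_+=\max(a,0)$. Near the surface we use the coordinates $(s,t)$,
$|t|<t_0$, where $t=a$ and $s\in\partial D$ labels the gradient line of
$a$ through the point. We put
\begin{equation}
\delta=\eps^{2/3},\qquad \Lambda=\ln(1/\delta),\qquad
b(s)=|\nabla a(s)|,\qquad y=\frac{t}{\delta b^{2/3}} .
\end{equation}
Here $y$ is the depth in units of the width of the surface layer. In a
three dimensional harmonic trap $\Lambda=(4/15)\ln N+O(1)$. The layer of
the exact solution is described by the second Painlev\'e equation
\cite{DPS,FF,GP2,KS}, and its excitations were studied in \cite{FF,DH}.

For a trial density $\sigma=\Phi^2$, the sum $G$ and the difference $F$ of
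the Bogolyubov amplitudes satisfy
\begin{equation}
H_-G=EF,\quad H_+F=EG,\qquad
H_-=-\eps^2\triangle-a+\sigma,\quad H_+=H_-+2\sigma .\label{Bog}
\end{equation}
We write $E^2=2\eps^2\lambda$, so that the frequency is given by
$\omega^2=\mu\lambda/(mL^2)$. In each case below $H_+$ will be shown to be
positive definite. Then $\lambda_1\le\lambda_2\le\dots$ are the min-max
values of $Q/M$, where
\begin{equation}
Q[G]=\int\left(|\nabla G|^2+\frac{\sigma-a}{\eps^2}G^2\right),\qquad
M[G]=2\langle G,H_+^{-1}G\rangle .\label{QM}
\end{equation}
They are to be compared with the eigenvalues
$0=\lambda^H_1<\lambda_2^H\le\dots$ of the hydrodynamic equation
\begin{equation}
-\nabla\cdot(a\nabla\varphi)=\lambda\varphi\quad\mbox{in }D,\qquad
\int_Da|\nabla\varphi|^2<\infty .\label{hyd}
\end{equation}
Its spectrum is discrete and its eigenfunctions are smooth up to the
boundary \cite{BG}. In harmonic traps they are polynomials. All our
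statements refer to a fixed mode index $j$ and $\eps\to0$. The positive
constants $c,C$ do not depend on $\eps$, and $\rho=\delta+|a|$.

We shall use degenerate perturbation theory in the following standard
form. Suppose that each min-max value of a pair of forms $Q\ge0$, $M>0$
converges, and that exactly $k$ of them tend to $\lambda$. Let
$\psi_1,\dots,\psi_k$ be $M$-orthonormal up to $O(\vartheta)$, where
$\vartheta\to0$, and let
\begin{equation}
|(Q-\lambda M)(\psi_i,G)|\le C\vartheta\,(Q[G]+M[G])^{1/2}
\quad\mbox{for all }G.\label{pert}
\end{equation}
Then the $k$ values equal $\lambda$ plus the eigenvalues of the matrix
$(Q-\lambda M)(\psi_i,\psi_l)$, up to $O(\vartheta^2)$. Indeed, by
(\ref{pert}) the component of $\psi_i$ orthogonal to the $k$ eigenvectors
is $O(\vartheta)$ in the norm $(Q+M)^{1/2}$, and it enters the matrix
quadratically.

Consider first the uncorrected profile $\sigma=a_+$ in a harmonic trap.
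The formal limit of (\ref{Bog}) is $-a\triangle v=\lambda v$ with $v=0$ on
$\partial D$ \cite{BS,KP}. Call its eigenvalues $\lambda_j^T$. Its
eigenfunctions are polynomials $v=ap$, since $p\mapsto-\triangle(ap)$
does not raise the degree and is symmetric with the weight $a$. In one
dimension Gallo and Pelinovsky \cite{GP1} proved
$\lambda_j-\lambda_j^T=O(\eps^\alpha)$ for all $\alpha<1/3$, and inferred
the rate $\eps^2$ from numerical results. We show that \emph{in every
dimension}
\begin{equation}
\lambda_j=\lambda_j^T-y_A\tilde\kappa_j\,\eps^{2/3}+O(\eps^{4/3}\Lambda),
\qquad y_A=\frac{\Ai(0)}{|\Ai'(0)|}=1.3717\ldots\label{bare}
\end{equation}
Here the $\tilde\kappa_j$ are the eigenvalues, in decreasing order, of the
matrix $\oint b^{-1/3}\partial_nv\,\partial_n\bar v\,ds$, where $v,\bar v$
run over a real basis of the eigenspace orthonormal with the weight
$1/a$. They are positive. Otherwise some eigenfunction would have the
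form $a^kp$ with $k\ge2$ and $p\not\equiv0$ on $\partial D$, whereas the
equation gives $k(k-1)b^2p=0$ there. So the rate is exactly $\eps^{2/3}$.
For example, $a=1-x^2$ gives
$\lambda_1=2-6\cdot2^{-1/3}y_A\eps^{2/3}+\dots$

To prove (\ref{bare}), note that now $\sigma-a=\max(-a,0)$. The one
dimensional Poincar\'e and Hardy inequalities along the gradient lines
give
\begin{equation}
\eps^{-2}\int_{a<2\delta}\rho G^2+\int\frac{G^2}{\rho^2}\le CQ[G].
\label{hardy}
\end{equation}
Hence $H_+\ge2a_++c\rho\,1_{a<2\delta}$, and
$M[G]\le\int_{a>t}G^2/a+CtQ[G]$ for any fixed small $t>0$ and small $\eps$.
A family with bounded $Q$ therefore has a weak limit point
$v\in H^1_0(D)$, along which $\limsup M\le\int v^2/a$ and
$\liminf Q\ge\int|\nabla v|^2$. Applied to the span of the first $j$
eigenvectors this gives $\liminf\lambda_j\ge\lambda_j^T$.

For an eigenfunction $v$ put $h(s)=y_Ab^{2/3}\partial_tv(s,0)$. With a
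fixed cutoff $\chi(t)$, equal to one near $t=0$, define
\[
\psi=v+\delta\chi h\ \ \mbox{in }D,\qquad
\psi=\delta\chi h\,\Ai(-y)/\Ai(0)\ \ \mbox{outside}.
\]
This function is continuously differentiable. We have
$\eps^{-2}H_-\psi=\lambda v/a+O(\delta)$ in $D$ and
$\eps^{-2}H_-\psi=O(e^{-|y|})$ outside. Let $F$ be $v/(2a)$, cut off
smoothly between $a=2\delta$ and $a=\delta$. Then $r=\psi-H_+F$ is
$O(\delta)$ in $D$ and $O(\delta e^{-|y|})$ outside, so that
$\langle r,H_+^{-1}r\rangle\le C\int r^2/\rho\le C\delta^2\Lambda$. By
(\ref{hardy}), $Q(\psi,G)$ and
$\lambda M(\psi,G)=2\lambda\langle F+H_+^{-1}r,G\rangle$ both equal
$\lambda\int_DvG/a$ within the error allowed in (\ref{pert}), with
$\vartheta=\delta\Lambda^{1/2}$. Using the $\psi$ as trial functions we get
$\lambda_j\to\lambda_j^T$. For two of them with the same $\lambda$,
\[
M(\psi,\bar\psi)=2\langle F,\bar\psi\rangle+2\langle\psi,\bar F\rangle
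-2\langle F,H_+\bar F\rangle+2\langle r,H_+^{-1}\bar r\rangle
=\int_D\frac{v\bar v+\delta\chi(v\bar h+\bar vh)}{a}+O(\delta^2\Lambda).
\]
Integrating by parts in $Q(\psi,\bar\psi)$ we obtain $\lambda$ times this
integral, two surface terms, and $O(\delta^2)$. The surface terms are
$\delta y_A\oint b^{-1/3}\partial_nv\,\partial_n\bar v\,ds$ multiplied by
$-2$ from the inside and by $+1$ from the outside. This proves
(\ref{bare}).

We turn to the corrected profiles, in a general trap. Put
$R=\delta^{1/2}=\eps^{1/3}$. We consider all densities $\sigma\ge0$ that
contain the bulk correction of \cite{BS} and have a definite shape $U$ in
the surface layer, in the sense that
\begin{align}
\sigma-a&=\eps^2\frac{\triangle\sqrt a}{\sqrt a}+O(\eps^4/a^5)
&&\mbox{for }a\ge R,\label{A}\\
\sigma-a&=\delta b^{2/3}U(y)
+O\!\left(\delta\rho\left[|U|+(1+|y|)^{-2}\right]\right)
&&\mbox{for }|a|\le R.\label{B}
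\end{align}
The function $U$ is locally bounded on an interval $(y_*,\infty)$, with
$U\ge-y$ and $U=-1/(4y^2)+O(y^{-5})$ for large $y$. Either $y_*=-\infty$, or
the equations are posed on the inner side of the surface $y=y_*$ with
Dirichlet conditions. The second possibility accommodates profiles that
diverge at the surface.

Let $\zeta$ be the solution of $\zeta''=U\zeta$ that has finite energy and
is positive near $y_*$, and vanishes at $y_*$. For $\zeta/\sqrt y$ as a
function of $\ln y$ the equation has the potential $y^2U+1/4=O(y^{-3})$.
Hence
\begin{equation}
\zeta=\sqrt y\left[A_1\ln y+A_0+O(y^{-3}\ln y)\right],\qquad y\to\infty,
\label{zeta}
\end{equation}
and this expansion may be differentiated once. Our main result is the
following alternative, in which $\alpha$ is any number below $1/3$.

(i) \emph{If $\zeta$ has a zero, and $-d^2/dy^2+2y+3U$ is positive
definite, then $\lambda_1\le-c/\delta$.} There is a spurious
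instability, whose growth rate is at least of order $\eps^{-1/3}$ trap
frequencies. The second assumption serves to make $H_+$ positive.

(ii) \emph{If $\zeta>0$ and $A_1>0$, let $\lambda^P_j$ be the eigenvalues of
(\ref{hyd}) with a node imposed on the surface $y=y_0$, where
$y_0=e^{-A_0/A_1}$, that is, the Dirichlet eigenvalues of the region it
encloses. Then}
\begin{equation}
\lambda_j=\lambda_j^P+O(\eps^\alpha),\qquad
\lambda_j^P=\lambda_j^H+\frac{\kappa_j}{\Lambda}+O(\Lambda^{-2}).
\label{main}
\end{equation}
\emph{The $\kappa_j$ are the eigenvalues, in increasing order, of the matrix
$\oint b\,\varphi\bar\varphi\,ds$ in a real orthonormal basis of the
hydrodynamic eigenspace.}

(iii) \emph{If $\zeta>0$ and $A_1=0$, then
$\lambda_j=\lambda_j^H+O(\eps^\alpha)$.}

The $\kappa_j$ do not depend on $U$, and $\kappa_1=\oint b\,ds/|D|>0$. In a
harmonic trap all of them are positive, since for $\varphi=a^kp$ with
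$k\ge1$, Eq.~(\ref{hyd}) forces $k^2b^2p=0$ on $\partial D$. Among these
profiles, therefore, the error is a power of $\eps$ if and only if (iii)
holds. The three cases are the supercritical, subcritical and critical
ones of the theory of Schr\"odinger operators \cite{PT}, applied to
$-d^2/dy^2+U$. The number $y_0$ plays the role of a two dimensional
scattering length. Summing all powers of $1/\Lambda$ by a single boundary
condition is an idea known from the theory of small holes in planar
domains \cite{WHK}.

We prove (ii) and (iii) together, by replacing the layer $a<R$ with a
boundary condition. Write $X\lesssim Z$ if $X\le C\Lambda^pZ$ for some
fixed $p$, and let $\eta$ stand for any positive quantity with
$\eta\lesssim R$. On $D_R=\{a>R\}$ put $\|f\|^2=\int_{D_R}f^2$ and
\begin{equation}
B[f]=\int_{D_R}a|\nabla f|^2+\oint b\,\beta\,f(s,R)^2ds,\qquad
\|f\|_1^2=B[f]+\|f\|^2 .
\end{equation}
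Here $\beta=1/\ln(Y/y_0)$ in case (ii) and $\beta=0$ in case (iii), and
$Y=R/(\delta b^{2/3})$, the value of $y$ at $a=R$, is of order $1/R$. The
min-max values $\lambda_j^R$ of $B[f]/\|f\|^2$ are bounded as $\eps\to0$,
as fixed trial functions show. The Schwarz inequality along the gradient
lines gives
\begin{equation}
\oint f(s,t)^2ds\le C\ln(1/t)\,\|f\|_1^2,\qquad R\le t\le t_0 .
\label{trace}
\end{equation}
Our aim is to show that $|\lambda_j-\lambda_j^R|\le\eta$.

Set $G=\sqrt a\,f$ for $a>0$. By (\ref{A}), (\ref{trace}) and an
integration by parts, the contribution of $D_R$ to $Q[G]$ is
\begin{equation}
\int_{D_R}a|\nabla f|^2-\frac12\oint b\,f(s,R)^2ds+O(\eta)\|f\|_1^2 .
\label{bulk}
\end{equation}
In the layer $|t|<R$ set $G=(\delta b^{2/3})^{1/2}u$, so that $u=\sqrt y f$
for $y>0$. For the moment let $G$ vanish for $a\le-R$. The volume element
is $b^{-1}(1+O(t))\,ds\,dt$, and the normal derivative is
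$b(1+O(t))\partial_t$. By (\ref{B}) the contribution of the layer is the
nonnegative energy of the tangential gradient plus
\begin{equation}
\oint b\,ds\left[\int^Y(u'^2+Uu^2)\,dy+e[u]\right],\qquad
|e[u]|\le C\int^Y\delta(1+|y|)
\left[u'^2+\left(|U|+\frac1{(1+|y|)^2}\right)u^2\right]dy .
\label{layer}
\end{equation}
Primes denote $\partial_y$. The substitution $u=\zeta\cdot(u/\zeta)$ and
Eq.~(\ref{zeta}) give
\begin{equation}
\int^Y(u'^2+Uu^2)\,dy=J[u]+\left(\tfrac12+\beta+O(\eta)\right)f(s,R)^2,
\qquad J[u]=\int^Y\zeta^2\left[(u/\zeta)'\right]^2dy .\label{gs}
\end{equation}
The term with $1/2$ cancels the surface term in (\ref{bulk}), and the term
with $\beta$ completes $B[f]$.

To control $e[u]$ we need, for a large fixed $y_1$, the estimate
\begin{equation}
\int_{y_*}^{y_1}\left[u'^2+(1+|U|)u^2\right]dy+\int_{y_1}^Yyf'^2dy
+\sup_{[y_1,Y]}f^2\ \lesssim\ J[u]+f(s,R)^2 .\label{coer}
\end{equation}
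On $[y_1,Y]$ the function $\zeta/\sqrt y$ lies between $c$ and $C\Lambda$,
and $y(\zeta/\sqrt y)'$ is bounded. The Schwarz inequality then bounds
$\sup(u/\zeta)^2$ by the right hand side, and the last two terms on the
left follow. For the first term consider the form
$\int_{y_*}^{y_1}\zeta^2[(u/\zeta)']^2dy+u(y_1)^2$. It is strictly positive.
It differs from that term by a compact form, because $U$ is bounded below,
and either $y_*$ is finite or $U\to\infty$ at $-\infty$. The two are
therefore equivalent, which proves (\ref{coer}). Now
$\delta(1+|y|)\le CR$ in the layer, and on $[y_1,Y]$ the integrand in
$e[u]$ is at most $C\delta(y^2f'^2+f^2)$. Hence
$|e[u]|\le\eta\,(J[u]+f(s,R)^2)$.

For a general $G$ take a smooth partition $\chi_1^2+\chi_2^2=1$, with
$\chi_1=1$ for $a>-R/2$ and $\chi_1=0$ for $a<-R$. Then
$Q[G]=Q[\chi_1G]+Q[\chi_2G]-\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)G^2$.
In the transition region the weight in the last integral is $O(R^{-2})$,
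while $(\sigma-a)/\eps^2\ge R^{-5}/2$. The last term thus changes the
potential there by a fraction $O(R^3)$, which is of the form already
allowed in $e[u]$. Let $u$ correspond to $\chi_1G$, and put
$X=\oint bJ[u]\,ds+\eps^{-2}\int\rho(\chi_2G)^2$. Collecting terms, and
using (\ref{trace}), (\ref{coer}) and $U\ge-y$, we obtain
\begin{gather}
Q[G]\ge B[f]+cX-\eta\|f\|_1^2,\label{low}\\
\int_{a<R}\frac{G^2}{\rho}\le\eta\,(X+\|f\|_1^2),\qquad
\eps^{-2}\int_{y<y_1}\rho G^2\lesssim X+\|f\|_1^2 .\label{mass}
\end{gather}
The region $y<y_1$ is meant to include the whole exterior. In particular
$X+\|f\|_1^2\le C(Q[G]+\|f\|^2)$.

We can now estimate $M$. We have
\[
\langle G,H_+G\rangle=\eps^2(Q[G]+\|f\|^2)
+\int\left(2\sigma-\eps^2a^{-1}1_{D_R}\right)G^2 .
\]
The weight in the integral is nonnegative. It equals $2a(1+O(R^3))$ on
$D_R$, and it exceeds $c\rho$ for $y_1<y<Y$. For $y<y_1$ we use the first
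term and (\ref{mass}). It follows that $H_+$ is bounded below by the
function equal to $2a(1-CR^3)$ on $D_R$ and to $c\Lambda^{-p}\rho$
elsewhere. Thus $H_+>0$, and inverting the inequality bounds $M$ from
above. In the other direction,
$M[G]\ge4\langle F,G\rangle-2\langle F,H_+F\rangle$ for any $F$. Take
$F=G/(2a)$, cut off between $a=2R$ and $a=R$. The gradient term in
$\langle F,H_+F\rangle$ is $O(R^3)\|f\|_1^2$, and by (\ref{trace}) the cutoff
costs at most $\eta\|f\|_1^2$. Together with (\ref{mass}) this gives
\begin{equation}
-\eta\|f\|_1^2\le M[G]-\|f\|^2\le\eta\,(Q[G]+\|f\|^2).\label{M}
\end{equation}

For the upper bound on $\lambda_j$ let $f$ be an eigenfunction of $B$. We
first bound its tangential derivatives. Let $T$ be a smooth vector field
with $Ta=0$. Its flow preserves $a$ and $D_R$, and
$|\nabla_s\beta|\le C\beta$. The flow therefore changes $B$ and
$\|\cdot\|^2$ by relative amounts proportional to the time, uniformly in
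$\eps$. Differentiating the eigenvalue equation along the flow and testing
with $Tf$ gives $\|Tf\|_1^2\le C(\|Tf\|^2+\|f\|_1^2)$. By (\ref{trace}) the
part of $\|Tf\|^2$ from $a<t_1$ is at most
$Ct_1\ln(1/t_1)\|Tf\|_1^2$, and it can be absorbed for a small fixed $t_1$.
The rest is at most $CB[f]/t_1$. Hence $\|Tf\|_1\le C\|f\|$, and
(\ref{trace}) yields
\begin{equation}
\oint|\nabla_sf(s,R)|^2ds\lesssim\|f\|^2 .\label{tang}
\end{equation}
The same holds on the span of the first $j$ eigenfunctions. For $f$ in
this span, continue $G=\sqrt af$ into the layer by
$G=\chi_1\sqrt R\,f(s,R)\,\zeta(y)/\zeta(Y)$. Then $J[u]$ comes only from
$\chi_1$ and is exponentially small, since $U\ge|y|$ for $y<0$. By
(\ref{tang}) the tangential energy in the layer is
\[
\lesssim\|f\|^2\,\delta^2\sup_s\int^Y(\zeta^2+y^2\zeta'^2)\,dy
\lesssim R^2\|f\|^2 .
\]
So (\ref{bulk})--(\ref{gs}) give $Q[G]\le B[f]+\eta\|f\|^2$. With
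(\ref{M}) this means $\lambda_j\le\lambda_j^R+\eta$.

Conversely, let $G$ be in the span of the first $j$ eigenvectors of $Q/M$.
Then $Q\le\lambda_jM\le CM$, so (\ref{low}) and (\ref{M}) imply
$\|f\|_1^2\le CM$ and $M=(1+O(\eta))\|f\|^2$. The map $G\mapsto f$ is thus
injective on the span, and $B[f]\le(\lambda_j+\eta)\|f\|^2$ there. Hence
$\lambda_j^R\le\lambda_j+\eta$, as claimed.

In case (iii), restricting the smooth eigenfunctions of (\ref{hyd}) to
$D_R$ gives $\lambda_j^R\le\lambda_j^H+\eta$. Continuing the eigenfunctions
of $B$ to $D$ as constants along the gradient lines, and using
(\ref{tang}), gives $\lambda_j^H\le\lambda_j^R+\eta$. This proves (iii).

In case (ii), the substitution $G=\sqrt a\varphi$ turns the problem with a
node into one of the type just treated. It has $y_*=y_0$, $U=-1/(4y^2)$ and
$\zeta=\sqrt y\ln(y/y_0)$, and therefore the same $\beta$. The form $M$ is
replaced by $\int G^2/a$, for which (\ref{M}) follows directly from the
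first part of (\ref{mass}). The conditions $\sigma\ge0$ and $U\ge-y$ were
needed only for the exterior and for $H_+$, and play no role here. Thus
$|\lambda_j^P-\lambda_j^R|\le\eta$, which is the first half of (\ref{main}).

For the second half, extend $b$ to a smooth positive function on $\bar D$
that is constant along the gradient lines near the surface. Put
$w=\ln(a/y_0b^{2/3})$. For an eigenfunction $\varphi$ of (\ref{hyd}) the
function $\psi=(1+w/\Lambda)\varphi$ vanishes at $y=y_0$, and
\begin{equation}
-\nabla\cdot(a\nabla\psi)-\lambda\psi
=-\Lambda^{-1}\left[2a\nabla w\cdot\nabla\varphi
+\varphi\nabla\cdot(a\nabla w)\right].\label{res}
\end{equation}
The field $a\nabla w$ is smooth on $\bar D$, and $w$ is square integrable.
So (\ref{pert}) holds with $\vartheta=1/\Lambda$, and
$\lambda_j^P\le\lambda_j^H+C/\Lambda$. Also $\lambda_j^P\ge\lambda_j^H$, by
extension with zero. Multiply the bracket in (\ref{res}) by an
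eigenfunction $\bar\varphi$ with the same $\lambda$ and integrate. The result is
\[
\oint a(\partial_nw)\varphi\bar\varphi\,ds
+\int a\nabla w\cdot(\bar\varphi\nabla\varphi-\varphi\nabla\bar\varphi)
=-\oint b\,\varphi\bar\varphi\,ds+O(\delta\Lambda),
\]
because $a(\bar\varphi\nabla\varphi-\varphi\nabla\bar\varphi)$ is
divergence free. This completes the proof of (ii).

In case (i) there is a compactly supported $u(y)$ with
$\int(u'^2+Uu^2)\,dy<0$. For the corresponding $G$, Eq.~(\ref{layer}) gives
$Q[G]\le-c$, while $\int G^2\le C\delta^2$. Equation (\ref{layer}) also holds
for $\eps^{-2}H_+$, with $U$ replaced by $2y+3U$. Since
$2y+3U\ge c(|y|+|U|)-C$, the error is a fraction $O(R)$ of the positive
main term. Thus $H_+\ge c\delta$ on functions supported in $|a|<R$. For
$|a|>R/2$ the potential of $H_+$ exceeds $cR$, and a partition of unity
between the two regions costs $O(\eps^2/R^2)=O(\delta^2)$. Therefore
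$H_+\ge c\delta$ and $M[G]\le C\delta$, which proves (i).

Let us apply the result to the Thomas-Fermi expansion itself. Solving
(\ref{GP}) in powers of $\eps^2$ and stopping at order $n\ge1$ gives
\begin{equation}
\Phi_n=\sqrt a\Big(1+\sum_{k=1}^n\eps^{2k}p_k\Big),\qquad
p_1=\frac{\triangle\sqrt a}{2a^{3/2}} .
\end{equation}
The case $n=1$ is the profile of \cite{BS}. Since $\Phi_n$ diverges at the
surface, the Bogolyubov equations are posed in $D$, so $y_*=0$. By
induction $a^{3k}p_k$ is smooth on $\bar D$, with the boundary value
$-c_kb^{2k}$. Here $c_1=1/8$ and
\begin{equation}
2c_{k+1}=\left(9k^2-\tfrac14\right)c_k+[3P^2-P^3]_{k+1},\qquad
P=\sum_kc_kz^k,\label{rec}
\end{equation}
where $[\,\cdot\,]_k$ is the coefficient of $z^k$. For instance,
$c_2=73/128$. Let $P_n$ be the sum of the first $n$ terms of $P$ at
$z=y^{-3}$. The $c_k$ will be seen to be positive, so
$\Phi_n/\sqrt a=1-P_n(1+O(a))$ near the surface. Hence (\ref{A}) and
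(\ref{B}) hold with $U_n=y(P_n^2-2P_n)$. We claim that \emph{$\Phi_n$
belongs to case (ii) for every $n\ge1$}. This follows from the inequality
\begin{equation}
\int_0^\infty(u'^2+U_nu^2)\,dy\ \ge\ \frac1{64}\int_0^\infty\frac{u^2}{y^5}\,dy .
\label{sub}
\end{equation}
Indeed, (\ref{sub}) excludes a zero of $\zeta$. It excludes $A_1=0$, too.
In that case, cutting off $\zeta$ linearly in $\ln y$ over an interval of
length $K\to\infty$ would make the left hand side $O(1/K)$, while the right
hand side would stay above a positive constant.

To prove (\ref{sub}) we first show that $r_k=c_{k+1}/c_k$ satisfies
$4k^2\le r_k\le5k^2$. Assume this for all indices below $k$. For
$i\le(k+1)/2$ we have
\[
\frac{c_ic_{k+1-i}}{c_1c_k}=\prod_{l=1}^{i-1}\frac{r_l}{r_{l+k-i}}\le1,
\]
since $l+k-i\ge2l$. Hence $[P^2]_{k+1}\le kc_k/8$. Likewise
$[P^2]_{l+1}\le lc_l/8\le c_{l+1}$ for $l<k$, which gives
$[P^3]_{k+1}\le[P^2]_{k+1}$. By (\ref{rec}), $2r_k$ lies between $9k^2-1/4$
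and $9k^2+3k/8$, and the induction is complete.

Next, $5c_kz^k-c_{k+1}z^{k+1}$ takes its maximum over $z>0$ at
$z_k=5k/[(k+1)r_k]\le5/(4k^2)$, and the maximum is $5c_kz_k^k/(k+1)$. From
$c_k\le5^{k-1}[(k-1)!]^2/8$ and $(k-1)!\le k^{k-1/2}e^{1-k}$ we get
$5c_kz_k^k\le(e^2/8k)(25/4e^2)^k<1/k$. Summing over $k$, and using
$\sum_k1/[k(k+1)]=1$, we obtain
\begin{equation}
5\sum_{k=1}^{n-1}c_kz^k\le1+zS,\qquad S=\sum_{k=1}^{n-1}c_{k+1}z^k .
\label{sum}
\end{equation}
With $u=\sqrt yf$, and a dot for the derivative with respect to
$\tau=\ln y$, the left hand side of (\ref{sub}) is
$\int(\dot f^2+Wf^2)\,d\tau$, where $W=z(c_1+S)^2-2S$. Put
$\Gamma=\sum_{k=1}^{n-1}c_{k+1}z^k/k$. Then $\dot\Gamma=-3S$. By the Schwarz
inequality, $r_k\le5k^2$ and (\ref{sum}),
\[
\Gamma^2\le S\sum_{k=1}^{n-1}\frac{c_{k+1}z^k}{k^2}\le S(1+zS).
\]
Therefore $\dot\Gamma+\Gamma^2\le zS^2-2S\le W-z/64$. Since
$\int[\dot f^2+(\dot\Gamma+\Gamma^2)f^2]\,d\tau=\int(\dot f-\Gamma f)^2d\tau\ge0$,
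Eq.~(\ref{sub}) follows.

The order $n$ thus enters the expansion in $1/\Lambda$ only through $y_0$,
and it does not affect the leading error. For a harmonic trap we can
evaluate this error from $\kappa=-\int_D\nabla\cdot(\varphi^2\nabla a)$. For
the zero mode ($\varphi$ constant) and the Kohn mode ($\varphi\propto x$) we
get, respectively,
\begin{equation}
\omega^2=\frac{\sum_i\omega_i^2}{\Lambda}+O(\Lambda^{-2}),\qquad
\omega^2=\omega_x^2+\frac{2\omega_x^2+\sum_i\omega_i^2}{\Lambda}
+O(\Lambda^{-2}).
\end{equation}
The first formula is Eq.~(\ref{intro}).

In a spherical trap of frequency $\omega_0$ all orders in $1/\Lambda$ can be
given. There $a=1-r^2$, and the regular solutions of (\ref{hyd}) with angular
momentum $l$ have the radial part
$r^l\,{}_2F_1(-\nu,\nu+l+\frac32;l+\frac32;r^2)$. They must vanish at
$1-r^2=a_0$, where $a_0=y_0(\hbar\omega_0/\mu)^{2/3}$. The logarithmic
expansion of the hypergeometric function at $r=1$ \cite{AS} gives, up to
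$O(\eps^\alpha)$ in the squared frequency,
\begin{equation}
\frac{\omega^2}{\omega_0^2}=l+2\nu\left(\nu+l+\tfrac32\right),\qquad
\Psi(-\nu)+\Psi\left(\nu+l+\tfrac32\right)+2\gamma=\ln\frac1{a_0} .
\end{equation}
Here $\Psi$ is the digamma function and $\gamma$ is Euler's constant. The
roots are $\nu=n_r+1/\Lambda+O(\Lambda^{-2})$ with $n_r=0,1,\dots$, so
Stringari's values of $\omega^2/\omega_0^2$ are raised by
$(4n_r+2l+3)/\Lambda$ in leading order. For $n=1$ we have
$U_1=-1/(4y^2)+1/(64y^5)$ and $\zeta=\sqrt y\,K_0(y^{-3/2}/12)$, whence
$y_0=(e^\gamma/24)^{2/3}$. Then $\ln(1/a_0)$ is only about $4.8$ even for
$\mu=100\,\hbar\omega_0$.

The logarithm can nevertheless be removed by elementary means. Let us add
the bulk correction to the density only beyond a depth $y_c\ge3/4$:
\begin{equation}
\sigma=a_++\eps^2\frac{\triangle\sqrt a}{\sqrt a}\,1_{y>y_c},
\label{family}
\end{equation}
where the region $y>y_c$ includes the whole interior. Conditions (\ref{A})
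and (\ref{B}) hold with $U=\max(-y,0)$ for $y<y_c$ and $U=-1/(4y^2)$ for
$y>y_c$. Moreover $2y+3U\ge0$. The solution $\zeta$ equals
$\Ai(-y)/|\Ai'(0)|$ for $y<0$ and $y+y_A$ for $0<y<y_c$. For $y>y_c$,
\begin{equation}
\zeta\propto\sqrt y\left[1+\frac{y_c-y_A}{2(y_c+y_A)}\ln\frac y{y_c}\right].
\end{equation}
All three cases occur in this family. For $y_c<y_A$ the condensate comes
out unstable. For $y_c>y_A$ the error is logarithmic. \emph{For $y_c=y_A$,
and only for this value, every frequency converges to the hydrodynamic one
as a power of $\eps$}, in any trap. The true shape of the layer is not
needed for this. That shape is $U=\zeta^2-y$, where $\zeta\sim\sqrt y$ is
the Hastings-McLeod solution \cite{HM} of $\zeta''=(\zeta^2-y)\zeta$, and it
also belongs to case (iii).

Finally, the same alternative governs the spin waves of a ferromagnetic
spin-one condensate \cite{Ho}, which were also considered in \cite{BS}.
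Their energies are $\mu$ times the eigenvalues of $H_-$, so $M[G]$ is to be
replaced by $\int G^2$. The estimates leading to (\ref{mass}) show that
this integral equals $\int_{D_R}af^2$ up to $\eta(X+\|f\|_1^2)$. By
(\ref{trace}), $\|f\|^2$ is bounded by an arbitrarily small multiple of
$B[f]$ plus a multiple of $\int_{D_R}af^2$. The min-max comparison then
goes through unchanged. In case (iii) the eigenvalues of $\eps^{-2}H_-$
equal those of $-\nabla\cdot(a\nabla\varphi)=\lambda a\varphi$ up to
$O(\eps^\alpha)$. In case (ii) the same is true with a node at $y=y_0$, and
in case (i) there are negative energies. Taking $\varphi$ constant in
(\ref{res}), we find that each $\Phi_n$ gives the spin waves a spurious gap
$\mu\eps^2\oint b\,ds/(\Lambda\int_Da)$ in leading order. In a three
dimensional harmonic trap this is $5\hbar^2\sum_i\omega_i^2/(4\mu\Lambda)$,
which is smaller than the true level spacing only by the logarithm.

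\end{document}
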